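\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{C_c^\infty(\G)}
\newcommand{\Cr}{C^*_r(\G)}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title[Spectral invariance for smooth kernels]{Spectral invariance for algebras of smooth kernels on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Lie groupoids admit a $\Psi^*$-algebra of smooth kernels. Lauter, Monthubert and Nistor constructed one for the $c_n$-calculi on a manifold with boundary. We construct one, together with a pseudodifferential calculus closed under inversion, on every groupoid of subexponential distortion, with no condition on volume growth. For a class containing foliation groupoids, \'etale groupoids and $c_n$-groupoids of manifolds with corners, we prove that an isoradial algebra of this kind exists if and only if the linear holonomy grows subexponentially. The word ``isoradial'' can be omitted under subexponential volume growth and for foliations of codimension one. Outside this class the criterion fails: in one family of examples, existence is equivalent to a Diophantine condition.
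\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed manifold, the inverse of an invertible elliptic operator has a Schwartz kernel that is smooth off the diagonal. An elliptic operator on a Lie groupoid $\G$ is an invariant family of operators on the fibers $\G_x$. Elliptic regularity shows that the kernel of its inverse is smooth along these fibers, away from the units, but it gives no differentiability in $x$. The questions of the smoothness and decay of this kernel are raised in the survey of Debord and Skandalis \cite[\S5.4]{DS}.

Lauter, Monthubert and Nistor \cite{LMN} approached these questions through $\Psi^*$-algebras, that is, spectrally invariant symmetric Fr\'echet subalgebras of $C^*$-algebras \cite{Gr}. They proved that the Schwartz space $\mathscr S(\G,\phi)$ of a length function $\phi$ of polynomial growth is closed under holomorphic functional calculus \cite[\S6]{LMN}. Its elements are only required to be continuous in the transverse direction. They also posed the problem of finding a \emph{$\Psi^*$-algebra of smooth kernels}, lying between $\Cc$ and $C^\infty(\G)$. They solved it for the groupoids of the $c_n$-calculi, $n\ge2$, on a manifold with connected boundary, and recalled Lauter's theorem that there is no solution for the $b$-calculus \cite[\S5]{LMN}.

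Other results in this direction concern particular classes of groupoids. Schweitzer \cite{Sch} proved spectral invariance of smooth crossed products for tempered actions of groups of polynomial growth and type R. So described generalized inverses on boundary groupoids of polynomial growth \cite{So1} and studied the transverse regularity of heat kernels \cite{So2}. For functions of leafwise operators on Riemannian foliations, see \cite{AKL}.

In this paper we prove a general existence theorem and a general obstruction. The existence theorem (Theorem \ref{thm.exist}) applies to every groupoid of \emph{subexponential distortion}, a condition on the derivatives of long products of local sections. It gives a $\Psi^*$-algebra of smooth kernels $\A$, contained in the Schwartz space of any prescribed length function, such that inverses of elliptic operators of order $m$ lie in $\Psi^{-m}(\G)+\A$. Neither polynomial growth nor amenability is assumed. The obstruction (Theorem \ref{thm.obstr}) is exponential growth of the \emph{linear holonomy}, the action of $\G$ on the normal spaces to its orbits.

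The two results match for groupoids that have a representation of subexponential growth which is faithful on the isotropy Lie algebras. This hypothesis is automatic if the isotropy groups are discrete. For these groupoids we prove (Theorem \ref{thm.main}):
\begin{quote}\em
An isoradial $\Psi^*$-algebra of smooth kernels exists if and only if the linear holonomy has subexponential growth. If the volume growth is subexponential, or if all orbits are embedded, the same is true without the word ``isoradial.''
\end{quote}
Here \emph{isoradial} is the several-variable form of spectral invariance studied by Meyer \cite{Me}. As an application, a foliation of codimension one with Hausdorff holonomy groupoid has a $\Psi^*$-algebra of smooth kernels exactly when every leafwise loop has linear holonomy $\pm1$.

One would like the linear holonomy to decide the question for all Lie groupoids. We show that it does not, even under polynomial growth. For a bundle of tori degenerating to a plane, the answer depends on how well a slope $\alpha$ is approximated by rationals (Theorem \ref{thm.ex}). We do not obtain a necessary and sufficient condition valid for every groupoid, and we do not know whether ``isoradial'' can always be omitted from the obstruction.

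Several tools are borrowed. Defining inverse closed algebras by rates of approximation, and modifying a subexponential weight to compute a spectral radius, are ideas found in \cite{GK,GL}. Iterated convolutions are differentiated in adapted coordinates in \cite{So2}. The passage to pseudodifferential operators follows the semi-ideal method of \cite{LMN}.

{\sc Section} \ref{S1} contains the definitions and two elementary lemmas. In {\sc Section} \ref{S2} we introduce distortion and estimate the derivatives of long convolution products. The algebra $\A$ is constructed in {\sc Section} \ref{S3}, and the obstruction is proved in {\sc Section} \ref{S4}. {\sc Section} \ref{S5} contains the characterization, its applications and the counterexamples.

\section{Smooth kernels and linear holonomy}\label{S1}

\subsection{Definitions}
Throughout, $\G$ is a Hausdorff, second countable Lie groupoid with compact space of units $M$ and with domain and range maps $d,r$. Corners are allowed, as in \cite{NWX}; the map $d$ is locally a projection, and the fibers $\G_x=d^{-1}(x)$ have no boundary. Let $p$ be their dimension. Let $A\to M$ be the Lie algebroid and $\varrho$ its anchor. The \emph{rank} of $x\in M$ is $\dim\varrho(A_x)$, the dimension of its orbit.

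A metric on $A$ gives complete right invariant metrics and measures $\mu_x$ on the fibers. We put
\[
(f*f')(g)=\int_{\G_{d(g)}}f(g\gamma^{-1})f'(\gamma)\,d\mu_{d(g)}(\gamma),\qquad f^*(g)=\overline{f(g^{-1})},
\]
and $f^n$ denotes a convolution power. Let $\B$ be the $C^*$-algebra of bounded families of operators on the spaces $L^2(\G_x)$, with norm $\|\cdot\|$. The closure of $\Cc$ in $\B$ is $\Cr$. We write $a\in C^k(\G)$ if $a\in\Cr$ acts on each $C_c(\G_x)$ by convolution with one and the same function of class $C^k$ on $\G$.

We fix Riemannian metrics on $M$ and on $\G$, the second one invariant under inversion. They define distances, covariant derivatives $D^k$ of maps, and the norms $\|\cdot\|_{C^k(L)}$. For $K\subset\G$, let $K^n$ be the set of products of $n$ composable elements of $K$. Let $O_\sigma$ be the set of arrows $g$ at distance at most $\sigma$ from $d(g)$ inside $\G_{d(g)}$. It is compact and invariant under inversion.

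\begin{definition}[cf.\ {\cite[\S5]{LMN}}]
A \emph{$\Psi^*$-algebra of smooth kernels} on $\G$ is a $*$-algebra $\A$ with
\[
\Cc\subset\A\subset C^\infty(\G)\cap\Cr,
\]
endowed with a Fr\'echet topology finer than the norm topology, such that $\C1+\A$ contains the inverse of each of its elements that is invertible in $\B$.

It is \emph{isoradial} if, for every compact $S\subset\A$ with $\max_{a\in S}\|a\|<1$, the finite products of elements of $S$ form a bounded subset of $\A$.
\end{definition}

By the closed graph theorem, the product, the involution and the inclusions $C^\infty_K(\G)\to\A\to C^\infty(\G)$ are continuous. Inversion is continuous as well, and $\A$ is closed under holomorphic functional calculus \cite[Proposition 1]{LMN}. Cauchy's formula for $(1-za)^{-1}$ on $|z|=1$ therefore shows that
\begin{equation}\label{eq.powers}
\text{if $a\in\A$ and $\|a\|<1$, then the sequence $(a^n)$ is bounded in $\A$.}
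\end{equation}
Isoradiality extends \eqref{eq.powers} from single elements to compact sets.

Let $N_x=T_xM/\varrho(A_x)$, with the quotient norm. The \emph{linear holonomy} of an arrow $g$ is the isomorphism
\[
\nu(g):N_{d(g)}\to N_{r(g)},\qquad \nu(g)[Dd(X)]=[Dr(X)]\quad(X\in T_g\G).
\]
It is multiplicative in $g$ and bounded on compact sets. The dimension of $N_x$ may jump. By a \emph{representation} $\pi$ we mean a smooth linear action of $\G$ on a Hermitian vector bundle over $M$, not necessarily unitary. We call it \emph{locally faithful} if its differential is injective on every isotropy Lie algebra $\ker\varrho_x$.

\begin{definition}
The linear holonomy has \emph{subexponential growth} if, for every compact $K\subset\G$, we have $\sup_{g\in K^n}\|\nu(g)\|\le e^{o(n)}$. Subexponential growth of a representation is defined in the same way. The groupoid has \emph{subexponential volume growth} if $\sup_x\mu_x(K^n)\le e^{o(n)}$ for every compact $K$.
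\end{definition}

A groupoid with a length function of polynomial growth in the sense of \cite{LMN} has subexponential volume growth.

\subsection{Two lemmas}
The first lemma brings the operator norm into estimates for derivatives.

\begin{lemma}\label{lem.interp}
Let $L\subset\G$ be compact, let $L'$ be a compact neighborhood of $L$, and let $0\le k<j$. There is $C$ such that, for all $f\in\Cc$ and $0<s\le1$,
\[
\|f\|_{C^k(L)}\le C\big(s^{-k-p}\|f\|+s^{j-k}\|f\|_{C^j(L')}\big).
\]
\end{lemma}

\begin{proof}
It is enough to treat small $s$. Let $g\in L$ and $x=d(g)$. Choose real functions $\xi,\eta$ on $\G_x$ such that, in local coordinates centered at $x$ and $g$, the measures $\xi\mu_x$ and $\eta\mu_x$ are mollifiers of width $s$ with vanishing moments of orders $1,\dots,j-1$. Then
\[
|\langle f*\xi,\eta\rangle|\le Cs^{-p}\|f\|,\qquad|\langle f*\xi,\eta\rangle-f(g)|\le Cs^j\|f\|_{C^j(L')}.
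\]
This proves the case $k=0$. Apply this case to a compact neighborhood $L''$ of $L$ in the interior of $L'$, and use the standard inequality $\|f\|_{C^k(L)}\le C(s^{-k}\|f\|_{C^0(L'')}+s^{j-k}\|f\|_{C^j(L'')})$.
\end{proof}

\begin{lemma}\label{lem.pos}
Fix $\sigma>0$, and put $O=O_\sigma$ and $b=\min(1,\inf_x\mu_x(O))>0$. Let $g_1,\dots,g_n$ be composable, and let $f_i\in C_c(\G)$ be nonnegative with $f_i\ge c_i\ge0$ on $Og_iO$. Then
\[
f_n*\dots*f_1\ge b^nc_1\cdots c_n\quad\text{on }Og_n\cdots g_1 .
\]
\end{lemma}

\begin{proof}
Put $u=f_{n-1}*\dots*f_1$ and $g=g_{n-1}\cdots g_1$. For $o\in O$,
\[
(f_n*u)(og_ng)\ge\int_{O\cap\G_{r(g)}}f_n(og_n\gamma^{-1})\,u(\gamma g)\,d\mu_{r(g)}(\gamma).
\]
The result follows by induction.
\end{proof}

Take $h\ge0$ equal to $1$ on $OKO$, where $K$ is compact, and integrate $h^n$ over $\G_x$. The lemma gives the first of the following bounds. The second is Schur's test.
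\begin{equation}\label{eq.vol}
\mu_x(K^n)\le C_K^n,\qquad \|f\|\le\|f\|_{C^0}\sup_x\mu_x(K\cup K^{-1})\ \text{ if }\supp f\subset K.
\end{equation}

\section{Groupoids of subexponential distortion}\label{S2}

\subsection{Boxes and words}
A \emph{box} is an open embedding $\beta:T\times U\to\G$, with $T\subset\R^p$ and $U\subset M$ open, such that $d(\beta(\theta,x))=x$. We require it to be the restriction of another such embedding to a relatively compact subset, so that its derivatives are bounded. Its \emph{slices} are the local sections $\beta(\theta,\cdot)$ of $d$. They need not be bisections.

Given a finite family of boxes, a \emph{word} of length $n$ is a sequence of slices $\sigma_1,\dots,\sigma_n$. On an open subset of $M$ it defines maps
\[
y_0(x)=x,\quad y_i(x)=r\big(\sigma_i(y_{i-1}(x))\big),\quad w(x)=\sigma_n(y_{n-1}(x))\cdots\sigma_1(y_0(x))\in\G_x .
\]

\begin{definition}
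A finite family of boxes has \emph{rate} $\Theta\ge1$ if, for every $k\ge1$ and every compact $L\subset\G$, there is $C$ such that all words, of any length $n$, satisfy
\[
|D^ky_n(x)|\le C\Theta^{kn},\qquad\text{and}\qquad|D^kw(x)|\le C\Theta^{kn}\ \text{ whenever }w(x)\in L .
\]
The groupoid $\G$ has \emph{subexponential distortion} if, for every compact $K\supset M$ and every $\e>0$, there is $m\ge1$ such that $K^m$ is covered by a finite family of boxes of rate $e^{\e m}$.
\end{definition}

The first of the two estimates is governed by the linear holonomy.

\begin{lemma}\label{lem.box}
Let $K\subset\G$ be compact, let $\Theta>1$, and assume $\|\nu\|<\Theta$ on $K$. Then $K$ is covered by finitely many boxes, contained in any prescribed neighborhood of $K$, whose slices satisfy $\|D(r\circ\sigma)\|\le\Theta$. For such a family, $|D^ky_n|\le C_k\Theta^{kn}$ for all $k\ge1$.
\end{lemma}

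\begin{proof}
Let $g\in K$. Since $Dr(\ker Dd)=\varrho(A_{r(g)})$, we can choose a right inverse $\ell$ of $Dd$ at $g$ such that $Dr\circ\ell$ takes values in the orthogonal complement of $\varrho(A_{r(g)})$. Then $\|Dr\circ\ell\|\le\|\nu(g)\|<\Theta$. In a chart adapted to $d$, take as slices the affine sections parallel to $\ell$, and shrink the chart. Compactness gives the cover.

Clearly $|Dy_n|\le\Theta^n$. For $k\ge2$, the chain rule and induction on $k$ give
\[
|D^ky_n|\le\Theta\,|D^ky_{n-1}|+C\Theta^{k(n-1)}.
\]
Since $\Theta^k>\Theta$, the estimate follows by summing a geometric series.
\end{proof}

\begin{proposition}\label{prop.crit}
Assume that the linear holonomy has subexponential growth and that $\G$ has a locally faithful representation $\pi$ of subexponential growth. Then $\G$ has subexponential distortion.
\end{proposition}

\begin{proof}
Given $K$ and $\e$, choose $m$ so that $\|\nu\|$ and $\|\pi\|$ are less than $\Theta=e^{\e m}$ on $K^m$. Cover $K^m$ by boxes as in Lemma \ref{lem.box}, on which $\|\pi\|\le\Theta$.

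Embed the bundle of $\pi$ isometrically in a trivial bundle, and extend $\pi(g)$ by zero on the orthogonal complement. Then $\pi$ is a smooth multiplicative map from $\G$ to a matrix algebra. In the product $\pi(w)=\prod_i\pi(\sigma_i\circ y_{i-1})$, each factor has norm at most $\Theta$ and $j$-th derivative at most $C_j\Theta^{jn}$. Leibniz's rule gives
\[
|D^k(\pi\circ w)|\le C_kn^k\Theta^{n}\Theta^{kn}\le C_k'\Theta^{3kn}.
\]
The map $\Phi=(d,r,\pi)$ is an immersion, because $\ker Dd\cap\ker Dr$ is a translate of an isotropy Lie algebra. Hence a compact set $L$ is covered by finitely many open sets on which $\Phi$ has a smooth left inverse with bounded derivatives. Since $\Phi\circ w=(\mathrm{id},y_n,\pi\circ w)$, the chain rule gives $|D^kw|\le C\Theta^{3kn}$ wherever $w\in L$. The family thus has rate $e^{3\e m}$.
\end{proof}

\begin{remark}
Let any Lie group $H$ act on $M$, and assume $\sup_{h\in K^n}\|Dh\|_\infty\le e^{o(n)}$ for every compact $K\subset H$. Then $H\ltimes M$ has subexponential distortion. Indeed, the slices $x\mapsto(h,x)$ give words of the same form, and the proof of Lemma \ref{lem.box} controls $y_n$.
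\end{remark}

\subsection{Long convolution products}
Fix a compact set $K\supset M$ and positive constants $M_0,M_1,\dots$. For $\Lambda\ge1$, let
\[
F(\Lambda)=\{f\in C_K^\infty(\G):\ \|f\|_{C^j}\le M_j\Lambda^j\text{ for all }j\ge0\}.
\]
Let $V(n,\Lambda)$ be $2^n$ times the absolutely convex hull of the products $f_1*\dots*f_i$ with $1\le i\le n$ and all factors in $F(\Lambda)$.

\begin{proposition}\label{prop.est}
Assume that $\G$ has subexponential distortion. For every $k\ge0$, every compact $L$ and every $\e>0$, there is $C$, independent of $n$ and $\Lambda$, such that
\[
\|f\|_{C^k(L)}\le Ce^{\e n}\Lambda^{k+p}\qquad\text{for all }f\in V(n,\Lambda)\text{ with }\|f\|\le1 .
\]
\end{proposition}

\begin{proof}
Cover $K^m$ by boxes $\beta$ of rate $e^{\e m}$. Choose functions $\chi_\beta$, compactly supported in the images of the boxes, whose sum is $1$ on $K^m$.

A product of at most $n$ elements of $F(\Lambda)$ can be written as $P=P_0*P_{n'}*\dots*P_1$, where $n'\le n/m$ and each $P_i$ is a product of between $1$ and $m$ such elements. Each $P_i$ is supported in $K^m$, and $\|P_i\|_{C^j}\le M_j'\Lambda^j$ by Leibniz's rule. Let $P_i^\beta(\theta,x)$ be $(\chi_\beta P_i)(\beta(\theta,x))$ times the density of $\mu_x$ in the coordinate $\theta$. It satisfies bounds of the same form. Using the boxes as coordinates in each convolution, we obtain, with $x=d(g)$,
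\begin{equation}\label{eq.word}
P(g)=\sum_{\beta_1,\dots,\beta_{n'}}\int P_0\big(g\,w(x)^{-1}\big)\prod_{i=1}^{n'}P_i^{\beta_i}\big(\theta_i,y_{i-1}(x)\big)\,d\theta_1\cdots d\theta_{n'} .
\end{equation}
Here $w$ and $y_i$ belong to the word $\sigma_i=\beta_i(\theta_i,\cdot)$. The integrand, extended by zero, is smooth.

Let $L'$ be a compact neighborhood of $L$. If $g\in L'$ is in the support of the integrand, then $w(x)$ lies in the fixed compact set $(K^m)^{-1}L'$. Hence the $j$-th derivative in $g$ of each factor is at most $C_j(\Lambda e^{\e n})^j$. When the product is differentiated $j$ times, at most $j$ factors are affected, and the others are bounded by a constant independent of $j$. Absorbing the number $(n+1)^j$ of terms in $e^{\e nj}$, we find
\begin{equation}\label{eq.rough}
\|f\|_{C^j(L')}\le C_j\,R^n(\Lambda e^{2\e n})^j\qquad(f\in V(n,\Lambda),\ j\ge1).
\end{equation}
The constant $R$ depends on the boxes, but not on $j$, $n$ or $\Lambda$.

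Now choose $j>k$ with $e^{\e j}\ge R$, and apply Lemma \ref{lem.interp} with $s=\Lambda^{-1}e^{-3\e n}$. If $\|f\|\le1$, then
\[
\|f\|_{C^k(L)}\le C\big(s^{-k-p}+s^{-k}R^ne^{-\e jn}\big)\le2C\Lambda^{k+p}e^{3\e(k+p)n}.
\]
As $\e$ is arbitrary, this proves the proposition.
\end{proof}

Formula \eqref{eq.word} ignores all cancellation in the convolution. This costs the factor $R^n$, which interpolation removes because $R$ does not depend on the order of differentiation. For this reason no hypothesis on volume growth is needed.

\section{A calculus closed under inversion}\label{S3}

In this section $\G$ has subexponential distortion. We also fix a continuous function $\phi:\G\to[0,\infty)$ with $\phi(gg')\le\phi(g)+\phi(g')$. The choice $\phi=0$ is allowed.

\subsection{A scale of Banach algebras}
Exhaust $\G$ by compact neighborhoods $K_l=K_l^{-1}$ of $M$, each in the interior of the next. For $f$ supported in $K_l$ and $\Lambda\ge1$, the usual smoothing operators give functions $S_{l,\Lambda}f\in C^\infty_{K_{l+1}}(\G)$ with
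\[
\|S_{l,\Lambda}f\|_{C^j}\le M_{l,j}\Lambda^j\|f\|_{C^0},\qquad\|f-S_{l,\Lambda}f\|_{C^0}\le C_{l,j}\Lambda^{-j}\|f\|_{C^j}.
\]
(In charts, extend across the boundary, convolve with a rescaled Schwartz function whose Fourier transform is $1$ near $0$, and cut off.) We may assume that $M_{l,j}$ increases with $l$. Let $F_l(\Lambda)$ and $V_l(n,\Lambda)$ be the sets of the previous section for $K_{l+1}$ and the constants $M_{l,j}$. Put
\[
\omega_l(n)=\sup\big\{\Lambda^{-k-p}\|f\|_{C^k(K_l)}:\ k\le l,\ \Lambda\ge1,\ f\in V_l(n,\Lambda),\ \|f\|\le1\big\}.
\]
Proposition \ref{prop.est} gives $\omega_l(n)\le e^{o(n)}$ for each $l$. Choose a nondecreasing sequence $l(n)\to\infty$ so slowly that
\[
W_0(n)=\max\Big(n+1,\ \omega_{l(n)}(n),\ n\max_{K_{l(n)+1}}\phi\Big)=e^{o(n)},
\]
and put $W_0(0)=1$. Let $\psi$ be the least concave majorant of $\log W_0$ on the nonnegative integers, and let $W=e^\psi$. Then $\psi(0)=0$, and the increments of $\psi$ decrease to $0$. In particular, $W$ is increasing, submultiplicative and subexponential. For $n\ge1$, define
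\[
V_n=V_{l(n)}(n,W(n)),\qquad X_n=\{f\in V_n:\|f\|\le1\}.
\]
These sets are absolutely convex, stable under the involution, and bounded in $\Cc$. We have
\begin{equation}\label{eq.filt}
2V_n\subset V_{n+1},\qquad X_n*X_{n'}\subset X_{n+n'},
\end{equation}
and, for all $f\in X_n$,
\begin{equation}\label{eq.atoms}
\|f\|_{C^k(L)}\le C_{k,L}W(n)^{k+p+1},\qquad\phi\le W(n)\ \text{ on }\supp f .
\end{equation}
The first bound in \eqref{eq.atoms} follows from the definition of $\omega_l$ for all but finitely many $n$, and is trivial for the others.

For $j\ge1$, let $\A_j$ be the space of those $a\in\Cr$ for which
\[
\|a\|_j=\inf\Big\{\sum_ic_iW(n_i)^j:\ a=\sum_ic_ib_i,\ c_i\ge0,\ b_i\in X_{n_i}\Big\}
\]
is finite. The sums are countable, and the $n_i$ need not be distinct.

\begin{proposition}\label{prop.banach}
Each $\A_j$ is a Banach $*$-algebra with the following properties.
\begin{enumerate}
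\item $\A_j$ embeds continuously in $C^k(\G)$ if $j\ge k+p+1$.
\item $\A_j$ contains $C_c^{j+2}(\G)$.
\item If $S\subset\A_j$ is compact and $\max_{a\in S}\|a\|<1$, there are $C$ and $\kappa<1$ such that $\|a_1\cdots a_n\|_j\le C\kappa^n$ for all $a_1,\dots,a_n\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\|a\|\le\|a\|_j$, and absolutely convergent series converge in $\A_j$. The norm is submultiplicative by \eqref{eq.filt}, and (a) follows from \eqref{eq.atoms}.

(b) Let $f$ be supported in $K_l$ with $\|f\|_{C^{j+2}}\le1$, and put $f_n=S_{l,W(n)}f$. For large $n$ we have $f_n\in2^{-n}V_n$ and $f_{n+1}-f_n\in2^{-n}V_{n+1}$. By \eqref{eq.vol}, $\|f_{n+1}-f_n\|\le CW(n)^{-j-2}$. Hence
\[
f_{n+1}-f_n\in c_nX_{n+1},\qquad c_n=2^{-n}+CW(n)^{-j-2}.
\]
The series $\sum c_nW(n+1)^j$ converges, so $f=\lim f_n$ belongs to $\A_j$.

(c) For $\delta>0$, put
\[
\psi_\delta(n)=\sum_{i=1}^n\min\big(\delta,\ j\psi(i)-j\psi(i-1)\big).
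\]
This function is concave, $0\le\psi_\delta(n)\le\delta n$, and $j\psi-\psi_\delta$ is nonnegative and bounded. Replacing $W^j$ by $e^{\psi_\delta}$ in the definition of $\|\cdot\|_j$ therefore gives an equivalent submultiplicative norm, with $\|a\|\le\|a\|_{j,\delta}\le\|a\|_j$.

Given $a\in\A_j$ and $\eta>0$, write $a=f+a'$, where $f$ is a finite partial sum of a representation of $a$ and $\|a'\|_j<\eta$. By the first inclusion in \eqref{eq.filt}, $f\in\|f\|X_n$ for some $n$. Thus
\[
\|a\|_{j,\delta}\le(\|a\|+\eta)e^{\delta n}+\eta .
\]
It follows that $\|a\|_{j,\delta}$ decreases to $\|a\|$ as $\delta\to0$. By Dini's theorem the convergence is uniform on $S$. So $\kappa=\max_S\|a\|_{j,\delta}<1$ for some $\delta$, which proves (c).
\end{proof}

\subsection{The algebra $\A$}
Let $\Psi^m(\G)$ be the space of classical, uniformly supported pseudodifferential operators of order $m$ on $\G$. We use the following standard facts \cite{NWX,LMN0}. Elliptic operators have parametrices modulo $\Cc$. Operators of order less than $-p-k$ have kernels in $C^k_c(\G)$. Operators of order $0$ are bounded multipliers of $\Cr$, and their principal symbol extends to the norm closure of $\Psi^0(\G)$, where it vanishes on $\Cr$. If $p=0$, then $\Psi^m(\G)=\Cc$ contains $1$, and the arguments below apply with $\Delta=1$ and $Q=0$.

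\begin{theorem}\label{thm.exist}
Let $\G$ have subexponential distortion, and let $\phi$ be as above. Then $\G$ has an isoradial $\Psi^*$-algebra of smooth kernels $\A$, defined by submultiplicative norms, with the following properties.
\begin{enumerate}
\item $\A$ is stable under left and right multiplication by every $\Psi^m(\G)$, and $(1+\phi)^ja$ is a bounded function for all $a\in\A$ and all $j$. In particular, $\A\subset\mathscr S(\G,\phi)$ if $\phi$ is a proper length function.
\item $\Psi^0(\G)+\A$ is a $\Psi^*$-algebra in $\B$, and $\Psi^0(\G)$ is dense in it.
\item Let $T\in\Psi^m(\G)+\A$ be elliptic, $m>0$. Assume that the operators $T_x:H^m(\G_x)\to L^2(\G_x)$ have inverses that are uniformly bounded on $L^2$. Then $T^{-1}\in\Psi^{-m}(\G)+\A$. In particular, its kernel is smooth on $\G\setminus M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta\in\Psi^2(\G)$ be elliptic and formally self-adjoint. Define $\A$ as the completion of $\Cc$ for the submultiplicative norms
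\[
\|f\|_{(j)}=\max_{0\le i,i'\le j}\|\Delta^if\Delta^{i'}\|_j .
\]
The map $\A\to\Cr$ is injective. Indeed, if a Cauchy sequence $f_n$ tends to $0$ in $\Cr$, then $\langle\Delta^if_n\Delta^{i'}\xi,\eta\rangle\to0$ for $\xi,\eta\in C_c^\infty(\G_x)$, so the limit of $\Delta^if_n\Delta^{i'}$ in $\A_j$ is $0$. By Proposition \ref{prop.banach}(a), $\A\subset C^\infty(\G)$. For $n\ge3$ we have
\[
\|a_1\cdots a_n\|_{(j)}\le\|a_1\|_{(j)}\,\|a_2\cdots a_{n-1}\|_j\,\|a_n\|_{(j)} .
\]
Proposition \ref{prop.banach}(c) now gives the isoradial property. It also shows that $\sum_{n\ge1}a^n$ converges in $\A$ whenever $a\in\A$ and $\|a\|<1$. Spectral invariance will be proved together with (b).

(a) Let $P\in\Psi^m(\G)$. For every $l$ we can write $P=P'\Delta^l+R$ with $P'\in\Psi^{m-2l}(\G)$ and $R\in\Cc$. If $l$ is large, then $P'\in\A_j$ by Proposition \ref{prop.banach}(b). Hence $\|Pf\|_j\le C(\|\Delta^lf\|_j+\|f\|_j)$. Applying this to $\Delta^iP$ and $f\Delta^{i'}$, we see that left multiplication by $P$ is continuous on $\A$. Right multiplication is treated by taking adjoints.

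The same decomposition, with $P=1$, writes $a\in\A$ as a sum of four terms $k*a'*k'$ with $k,k'\in C_c(\G)$ and $a'\in\A_j$. For $f\in X_n$, the Cauchy--Schwarz inequality gives $|k*f*k'|\le C$. By \eqref{eq.atoms}, this function vanishes where $\phi>W(n)+C$. Summing over a representation of $a'$ shows that $(1+\phi)^ja$ is bounded.

(b) Give $\Psi^0(\G)+\A$ the quotient topology of $\Psi^0_{K_1}(\G)\oplus\A$, where the first summand is the Fr\'echet space of operators supported in $K_1$. This is a Fr\'echet topology, finer than the norm topology, and $\Psi^0(\G)$ is dense for it.

Let $T\in\Psi^0(\G)+\A$ be invertible in $\B$. Its principal symbol is then invertible, so there is $Q\in\Psi^0(\G)$ with $R=1-QT\in\A$. Since $T^{-1}$ lies in the $C^*$-algebra generated by $T$, the element $T^{-1}-Q=RT^{-1}$ belongs to $\Cr$. Choose $f\in\Cc$ so close to it that $a=1-(Q+f)T\in\A$ has norm less than $1$. Then
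\[
T^{-1}=(1-a)^{-1}(Q+f)\in Q+\A .
\]
This proves (b). If $T\in\C1+\A$, we can take $Q$ scalar, so $\A$ is itself a $\Psi^*$-algebra.

(c) Choose $Q\in\Psi^{-m}(\G)$ with $R=1-QT\in\A$. Then $T^{-1}=Q+RT^{-1}$. The row $Z=(TQ,\,TR)$ has entries in $\Psi^0(\G)+\A$, and it has the bounded right inverse $(1,T^{-1})^t$. So $ZZ^*$ is invertible, and its inverse lies in $\Psi^0(\G)+\A$ by (b). Therefore $T^{-1}=(Q,\,R)\,Z^*(ZZ^*)^{-1}$ belongs to $\Psi^{-m}(\G)+\A$.
\end{proof}

\section{An obstruction from the linear holonomy}\label{S4}

This section is devoted to the following result, which makes no assumption on the isotropy.

\begin{theorem}\label{thm.obstr}
Assume that the linear holonomy of $\G$ does not have subexponential growth. Then $\G$ has no isoradial $\Psi^*$-algebra of smooth kernels. It has no $\Psi^*$-algebra of smooth kernels at all in each of the following cases:
\begin{enumerate}
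\item $\G$ has subexponential volume growth;
\item all orbits of $\G$ are embedded submanifolds of $M$;
\item there is an arrow $g$ with $d(g)=r(g)$ such that $\nu(g)$ has an eigenvalue of modulus different from $1$.
\end{enumerate}
\end{theorem}

We shall construct nonnegative functions on $M$ that vanish near a point $x_0$, but are not too small at points exponentially close to $x_0$. Fix a compact set $K\supset M$ such that
\[
\lambda=\lim_{n\to\infty}\frac1n\log\sup_{g\in K^n}\|\nu(g)\|>0 .
\]
The limit exists by submultiplicativity. In case (c), we replace $g$ by $g^{-1}$ if necessary and take $K=M\cup\{g\}$, so that $e^\lambda$ is the spectral radius of $\nu(g)$.

\subsection{A recurrent path of maximal growth}

\begin{lemma}\label{lem.path}
There is a point $x_*\in M$, of some rank $q$, with the following property. For every open neighborhood $U_0$ of $x_*$, there is a composable sequence $g_1,g_2,\dots$ in $K$, with $x_0=d(g_1)\in U_0$ of rank $q$ and $x_n=r(g_n)$, such that
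\begin{equation}\label{eq.growth}
\liminf_{n\to\infty}\frac1n\log\|\nu(g_n\cdots g_1)\|\ge\lambda .
\end{equation}
Moreover, the times $0=n_0<n_1<\cdots$ at which $x_n\in U_0$ form an infinite sequence, whose gaps $l_i=n_i-n_{i-1}$ satisfy
\begin{equation}\label{eq.gaps}
\lim_{l\to\infty}\ \limsup_{j\to\infty}\ \frac1{n_j}\sum_{i\le j,\ l_i>l}l_i=0 .
\end{equation}
In case {\rm(b)} we can take $x_0$ in the orbit of $x_*$. In case {\rm(c)} we can take $g_i=g$ for all $i$.
\end{lemma}

\begin{proof}
Case (c) is clear. In general, let $\Omega$ be the space of composable sequences $(g_i)_{i\ge1}$ in $K$, together with unit covectors $\zeta_i\in T^*_{x_i}M$, $i\ge0$, such that
\[
r^*\zeta_i=e^{\varphi_i}\,d^*\zeta_{i-1}\quad\text{in }T^*_{g_i}\G
\]
for some real numbers $\varphi_i$. This relation says that $\zeta_i\in N_{x_i}^*$ and $\nu(g_i)^t\zeta_i=e^{\varphi_i}\zeta_{i-1}$. The space $\Omega$ is compact and shift invariant, and $\varphi_1$ is continuous on it. Finite sequences can be prolonged by units, so
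\[
\max_\Omega(\varphi_1+\dots+\varphi_n)=\log\sup_{K^n}\|\nu\| .
\]
Averaging along maximizing orbit segments and passing to a weak limit, we obtain an invariant probability measure with $\int\varphi_1\ge\lambda$. Let $\mathbb P$ be an ergodic component with the same property. By Birkhoff's theorem, \eqref{eq.growth} holds almost surely.

The rank of $x_0$ is shift invariant, hence almost surely equal to some $q$. Choose $x_*$ of rank $q$ in the support of the law of $x_0$. By Kac's lemma, the first return time to $\{x_0\in U_0\}$ is integrable. Birkhoff's theorem for the induced map then gives \eqref{eq.gaps} almost surely on this set.

In case (b) the orbits are locally closed. They are therefore separated by the saturations of the members of a countable basis of $M$. Each saturation has probability $0$ or $1$, so $x_0$ lies almost surely in a single orbit. We choose $x_*$ in that orbit.
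\end{proof}

Choose $q$ sections of $A$ whose anchors are independent at $x_*$, and a small transversal $\Sigma\subset\R^{\dim M-q}$ through $x_*$. Flowing from $\Sigma$ along linear combinations of these sections identifies a neighborhood $U$ of $x_*$ with the product of a $q$-dimensional ball and $\Sigma$. Let $\tau:U\to\Sigma$ be the projection, and call its fibers \emph{plaques}. There is a compact set $K_0\subset\G$ such that any two points of a plaque are joined by an arrow of $K_0$. In case (b) we take $U$ so small that the orbit of $x_*$ meets it in a single plaque.

We have $\ker D\tau\subset\varrho(A)$, with equality at points of rank $q$. Also, $Dd(X)\in\varrho(A)$ implies $Dr(X)\in\varrho(A)$. Consequently:
\begin{itemize}
\item[($*$)] $\tau\circ r$ is constant along every smooth curve in $r^{-1}(U)$ whose image under $d$ is a point of rank $q$, or lies in one plaque of rank $q$.
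\end{itemize}

Fix neighborhoods $U_0\Subset U_1\Subset U$ of $x_*$, and a path as in Lemma \ref{lem.path}. Fix $\sigma>0$ so small that the arrows of $O_{2\sigma}$ send $\overline U_0$ into $U_1$ and $\overline U_1$ into $U$. Let $O$ and $b$ be as in Lemma \ref{lem.pos}. Suppose that $x$ has rank $q$, that $\gamma\in\G_x$, and that $r(\gamma)\in\overline U_1$. By ($*$), the ball $O\gamma$ is mapped by $r$ into a single plaque. Balls belonging to different plaques are disjoint, so for compact $L$,
\begin{equation}\label{eq.count}
r(L\cap\G_x)\cap\overline U_1\ \text{ meets at most }\ b^{-1}\mu_x(OL)\ \text{ plaques.}
\end{equation}

The next lemma moves the end of the path away from any small set of plaques.

\begin{lemma}\label{lem.move}
Let $\e,\eta>0$. For all large $n\in\{n_j\}$ and every $Z\subset\Sigma$ with at most $e^{\e n}$ points, there are composable arrows $g_1',\dots,g_n'$ with $\dist(g_i',g_i)<\eta$ such that $x'=d(g_1')$ and $y'=r(g_n')$ satisfy
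\[
\dist(x',x_0)\le e^{-\lambda n},\qquad\dist(y',x_n)\le e^{-\e n},\qquad\dist(\tau(y'),Z)\ge e^{-8\e n}.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $\|\nu\|<\Theta=e^{(\lambda+\e)m}$ on $K^m$, and cover $K^m$ as in Lemma \ref{lem.box}. Through each $\gamma\in K^m$ passes a slice defined on a ball of fixed radius about $d(\gamma)$. Group $g_1,\dots,g_n$ into $n'=\lceil n/m\rceil$ consecutive products $\gamma_i\in K^m$, and take such a slice $\sigma_i$ through each $\gamma_i$. For large $n$, the resulting word is defined on the ball of radius $e^{-(\lambda+3\e)n}$ about $x_0$. On this ball,
\begin{equation}\label{eq.close}
\dist(y_i(x),y_i(x_0))\le Ce^{-2\e n}\qquad(0\le i\le n').
\end{equation}

The differential of $y_{n'}$ at $x_0$ induces $\nu(g_n\cdots g_1)$, and $\ker D\tau=\varrho(A)$ at $x_n\in U_0$. By \eqref{eq.growth}, in a fixed chart at $x_0$ there is a coordinate vector $\xi$, not pointing outward, such that the curve $z(t)=\tau(y_{n'}(x_0+t\xi))$ satisfies $|z'(0)|\ge e^{(\lambda-\e)n}$ for large $n$. Lemma \ref{lem.box} gives $|z''|\le Ce^{2(\lambda+\e)n}$. For $t_n=e^{-(\lambda+4\e)n}$ we obtain
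\[
|z(t_n)-z(0)|\ge e^{-5\e n}-Ce^{-6\e n}\ge e^{-6\e n}.
\]
The balls of radius $e^{-8\e n}$ about the points of $Z$ have total diameter at most $2e^{-7\e n}$. They cannot cover the arc $z([0,t_n])$. Choose $t$ with $z(t)$ outside them, and put $x'=x_0+t\xi$.

By \eqref{eq.close}, the arrows $\sigma_i(y_{i-1}(x'))$ tend to $\gamma_i$ uniformly in $i$. Multiplication of composable tuples is a submersion, and $K$ is compact. So for large $n$ each of these arrows is a product of arrows within $\eta$ of the factors of $\gamma_i$. These are the required $g_i'$.
\end{proof}

\subsection{Kernels concentrated along the path}
Suppose now that $\A$ is a $\Psi^*$-algebra of smooth kernels, and that either $\A$ is isoradial or one of (a), (b), (c) holds.

\begin{lemma}\label{lem.test}
There is $c\in(0,1)$ with the following property. For every $\e>0$, there are $\eta>0$ and nonnegative functions $u_j\in\Cc$, forming a bounded sequence in $\A$, such that for large $j$ and $n=n_j$:
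\begin{itemize}
\item[(i)] $r(\supp u_j\cap\G_{x_0})\cap\overline U_1$ meets at most $e^{\e n}$ plaques;
\item[(ii)] $u_j\ge c^n$ on $Og_n'\cdots g_1'$ for all composable $g_i'$ with $\dist(g_i',g_i)<\eta$.
\end{itemize}
\end{lemma}

It is essential that $c$ does not depend on $\e$.

\begin{proof}
Let $K'$ be a compact neighborhood of $K$. Fix $h\in\Cc$ with $h\ge0$, $\|h\|<1$, and $h\ge c_0>0$ on $OK'O$.

In cases (a) and (b), take $u_j=h^{n_j}$. This sequence is bounded by \eqref{eq.powers}, and (ii) follows from Lemma \ref{lem.pos}. Property (i) follows from \eqref{eq.count} in case (a). In case (b) only one plaque is met.

In the remaining cases, fix an integer $l_0$. Let $l\le l_0$, and let $\gamma\in K^l$ have both ends in $\overline U_0$. Choose open neighborhoods $Y_0\Subset Y\subset K'^{\,l}$ of $\gamma$ such that the fibers of the submersion $\tau\circ d$ in $Y$ are connected, and such that all arrows of $\widetilde Y=O_{2\sigma}YO_{2\sigma}$ have both ends in $U_1$. By ($*$), for the arrows of $\widetilde Y$ whose domain has rank $q$, the plaque of the domain determines the plaque of the range.

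Choose $f_Y\in\Cc$ supported in $\widetilde Y$, with $0\le f_Y\le C_1^{-l}$ and $f_Y=C_1^{-l}$ on $O\overline Y_0O$. By \eqref{eq.vol}, there is a constant $C_1>1$, independent of $l$, $l_0$ and $Y$, for which $\|f_Y\|<1$. For each $l\le l_0$, we keep finitely many sets $Y_0$ that cover the compact set of these arrows $\gamma$.

Define $u_j=v_j*\dots*v_1$ as follows. If $l_i>l_0$, put $v_i=h^{l_i}$. If $l_i\le l_0$, put $v_i=f_Y$, where $Y_0$ contains a ball of fixed radius about $g_{n_i}\cdots g_{n_{i-1}+1}$. All the $u_j$ are products of elements of one finite set in the open unit ball of $\B$. They are therefore bounded in $\A$ if $\A$ is isoradial. In case (c) all gaps equal $1$ and we can take $u_j=f_Y^j$, which is bounded by \eqref{eq.powers}.

If $\eta$ is small enough in terms of $l_0$, Lemma \ref{lem.pos} gives (ii) with $c=b\min(c_0,C_1^{-1})$.

To prove (i), follow a product of arrows from the supports of the successive factors, starting at $x_0$ and ending in $\overline U_1$. All the intermediate points have rank $q$. A factor $f_Y$ begins and ends in $U_1$ and does not increase the number of plaques reached. A maximal run of $l$ factors $h$ begins and ends in $\overline U_1$. Apply \eqref{eq.count} with $L=(\supp h)^lK_0$, and then \eqref{eq.vol}. This shows that such a run leads from one plaque to at most $C_2^l$ plaques, with $C_2>1$ independent of $l_0$. The number of plaques in (i) is thus at most
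\[
C_2^{\ \sum_{i\le j,\ l_i>l_0}l_i}.
\]
By \eqref{eq.gaps}, this is at most $e^{\e n_j}$ for large $j$, provided that $l_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm.obstr}}
Fix $\chi\in\Cc$ with $\chi\ge0$ and $\chi=1$ on $O_{2\sigma}$. For $v\in C^\infty(M)$, let $\chi_v$ be the pointwise product of $\chi$ and $v\circ d$. Fix $k$. The product of $\A$ and the maps $v\mapsto\chi_v\in\A$ and $\A\to C^\infty(\G)$ are continuous. Hence there are a continuous seminorm $\mathsf p$ on $\A$ and an integer $N$, both depending only on $k$, such that
\begin{equation}\label{eq.triple}
\big\|(u^**\chi_v*u)|_M\big\|_{C^k}\le\mathsf p(u)^2\|v\|_{C^N}\qquad(u\in\A).
\end{equation}

Let $\e>0$, take $\eta$ and $u_j$ from Lemma \ref{lem.test}, and let $n=n_j$ be large. Let $Z\subset\Sigma$ be the set of plaques in (i), and take $g_i'$, $x'$, $y'$ from Lemma \ref{lem.move}. Put $s=e^{-8\e n}$. There is $v\ge0$, supported in $U_1$ away from the plaques of $Z$, with $\|v\|_{C^N}\le Cs^{-N}$ and with $v=1$ on the ball of radius $s/C$ about $y'$. Consider
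\[
F(x)=(u_j^**\chi_v*u_j)(x)=\iint_{\G_x\times\G_x}u_j(\gamma')\,\chi(\gamma'\gamma^{-1})\,v(r(\gamma))\,u_j(\gamma)\,d\mu_x(\gamma')\,d\mu_x(\gamma).
\]
The compact set $\supp u_j\cap r^{-1}(\supp v)$ misses $\G_{x_0}$. So $F$ vanishes near $x_0$, and Taylor's formula together with \eqref{eq.triple} gives
\[
F(x')\le Ce^{-k\lambda n}s^{-N}.
\]
On the other hand, the integrand is nonnegative. Restrict $\gamma'$ to $Og_n'\cdots g_1'$, and restrict $\gamma$ to a concentric ball whose radius is a small multiple of $s$. By (ii), $F(x')\ge C^{-1}c^{2n}s^p$. Letting $j\to\infty$, we conclude that
\[
k\lambda\le2\log(1/c)+8(N+p)\e .
\]
Since $c$ and $N$ do not depend on $\e$, we get $k\lambda\le2\log(1/c)$. This is impossible for large $k$. \qed

\section{The characterization and its limits}\label{S5}

\subsection{The theorem}

\begin{theorem}\label{thm.main}
Assume that $\G$ has a locally faithful representation of subexponential growth. This is the case, in particular, if its isotropy groups are discrete. Then the following are equivalent:
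\begin{enumerate}
\item the linear holonomy has subexponential growth;
\item $\G$ has subexponential distortion;
\item $\G$ has an isoradial $\Psi^*$-algebra of smooth kernels.
\end{enumerate}
If $\G$ has subexponential volume growth, or if all its orbits are embedded, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $\G$ has a $\Psi^*$-algebra of smooth kernels.
\end{enumerate}
\end{theorem}

\begin{proof}
If the isotropy groups are discrete, the trivial representation is locally faithful. Proposition \ref{prop.crit} gives (a)$\Rightarrow$(b), and Theorem \ref{thm.exist} gives (b)$\Rightarrow$(c). Clearly (c)$\Rightarrow$(d). Theorem \ref{thm.obstr} gives (c)$\Rightarrow$(a) and, under the additional hypotheses, (d)$\Rightarrow$(a).
\end{proof}

\subsection{Manifolds with corners and foliations}
The theorem of \cite{LMN} on the $c_n$-calculi is contained in the following special case.

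\begin{corollary}
Let $X$ be a compact manifold with corners, with embedded hyperfaces $H$ and defining functions $x_H$. For $n\ge2$, the groupoid $\Gamma_n(X)$ of the associated $c_n$-calculus satisfies all conclusions of Theorem \ref{thm.exist}.
\end{corollary}

\begin{proof}
The functions $c_H=x_H^{1-n}\circ d-x_H^{1-n}\circ r$ extend to smooth additive cocycles on $\Gamma_n(X)$, and they provide coordinates on the isotropy groups; see \cite[\S4]{LMN}. The direct sum of the representations $\left(\begin{smallmatrix}1&c_H\\0&1\end{smallmatrix}\right)$ is thus locally faithful and has linear growth. Moreover, near the arrows over $H$,
\[
x_H\circ r=(x_H\circ d)\,\big(1-c_H\,(x_H\circ d)^{n-1}\big)^{-1/(n-1)}.
\]
So the linear holonomy fixes the covectors $dx_H$, which span the conormal spaces to the orbits. It is therefore bounded.
\end{proof}

In the $b$-, $0$- and edge groupoids, the isotropy at a boundary point contains the flow of $x\partial_x$, which multiplies $dx$ by $e^t$. By Theorem \ref{thm.obstr}(c), none of them has a $\Psi^*$-algebra of smooth kernels.

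For a diffeomorphism $T$ of a closed manifold $M$, Theorem \ref{thm.main} says that $M\rtimes\Z$ has a $\Psi^*$-algebra of smooth kernels if and only if $\|DT^n\|_\infty=e^{o(|n|)}$. This replaces the polynomial bounds on all derivatives required in \cite{Sch} by a condition that is also necessary.

\begin{corollary}
The holonomy groupoid of a codimension one foliation of a closed manifold, if Hausdorff, has a $\Psi^*$-algebra of smooth kernels if and only if every leafwise loop has linear holonomy $\pm1$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm.obstr}(c) and \ref{thm.main}, it is enough to show that exponential growth of $\nu$ produces a loop with $\|\nu\|\ne1$. This is the classical contraction argument of Schwartz and Sacksteder.

Here $\log\|\nu\|$ is a continuous additive cocycle, which changes sign under inversion. Argue as in Lemma \ref{lem.path} with $K=K^{-1}$, minimizing instead of maximizing, and use Poincar\'e recurrence. We obtain a path in $K$ such that $\|\nu(g_n\cdots g_1)\|$ decays exponentially and $x_n$ accumulates at $x_0$.

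Let $h_n$ be the holonomy of $g_n\cdots g_1$ between short geodesic arcs normal to the foliation at $x_0$ and $x_n$. For the holonomies of the individual $g_i$, the logarithm of the absolute value of the derivative is uniformly Lipschitz. Since $\sum|h_n'(x_0)|<\infty$, induction on $n$ shows that all $h_n$ are defined on a fixed closed arc $I$ centered at $x_0$, and that $|h_n'|\le2|h_n'(x_0)|$ on $I$. Choose $n$ large with $x_n$ very close to $x_0$. Then $h_n$, followed by projection along the plaques, is a strict contraction of $I$ into itself. Its fixed point gives the required loop.
\end{proof}

\subsection{Bundles of groups}
The hypothesis on representations cannot be removed from Theorem \ref{thm.main}. We show this with two bundles of connected Lie groups over an interval. In both, $d=r$ and $\nu(g)$ is the identity for every $g$.

Let $\alpha$ be irrational. Put $\Gamma_0=\{0\}$ and
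\[
\Gamma_t=\big\{\big(i,\,(i\alpha-m)/t\big):\ i,m\in\Z\big\}\subset\R^2\qquad(0<t\le1).
\]
Nonzero elements of $\Gamma_t$ have length at least $1$. The union of the sets $\{t\}\times\Gamma_t$ is a locally finite union of disjoint closed graphs in $[0,1]\times\R^2$. Hence
\[
\G^\alpha=\bigsqcup_{0\le t\le1}\R^2/\Gamma_t
\]
is a Hausdorff Lie groupoid. Its Lie algebroid does not depend on $\alpha$. The Euclidean distance to the unit is a length function of quadratic growth, so the Schwartz space of \cite{LMN} is spectrally invariant for every $\alpha$.

Let $\G^{\mathrm{sol}}=[-1,1]\times\R^4$, with the group law over $t$ given by
\[
(s,a,b,z)(s',a',b',z')=\big(s+s',\ a+e^sa',\ b+e^{-s}b',\ z+z'+t\,a\,e^{-s}b'\big).
\]
Its fibers are simply connected.

\begin{theorem}\label{thm.ex}
\begin{enumerate}
\item $\G^\alpha$ has a $\Psi^*$-algebra of smooth kernels if and only if
\begin{equation}\label{eq.dioph}
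\lim_{n\to\infty}\frac1n\log\frac1{\dist(n\alpha,\Z)}=0 .
\end{equation}
\item $\G^{\mathrm{sol}}$ has no $\Psi^*$-algebra of smooth kernels.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Assume \eqref{eq.dioph}. Cover a given compact set by boxes $\beta(\theta,t)=[\theta]\in\R^2/\Gamma_t$, with $\theta$ in small discs. For a word of length $n$, the maps $y_i$ are the identity, and $w(t)=[\vartheta]$ with $|\vartheta|\le Cn$.

Suppose that $w(t_0)$ lies in a fixed compact set. Then $\vartheta-\ell(t_0)$ is bounded, where either $\ell=0$, or $t_0>0$ and $\ell(t)=(i,(i\alpha-m)/t)\ne0$. Since $w(t)=[\vartheta-\ell(t)]$, it is enough to bound the derivatives of $\ell$ in the second case. From $|\ell(t_0)|\le Cn$ we get $|i|\le Cn$ and
\[
\frac1{t_0}\le\frac{Cn}{|i\alpha-m|}\le e^{o(n)}.
\]
Hence $|\ell^{(k)}(t_0)|\le k!\,Cn\,t_0^{-k}\le e^{o(n)}$. The boxes have rate $\Theta$ for every $\Theta>1$, and Theorem \ref{thm.exist} applies.

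Conversely, assume that a $\Psi^*$-algebra of smooth kernels exists. Choose $h_0\in C_c^\infty(\R^2)$ nonnegative, positive on the closed disc of radius $3$, and with $\int h_0<1$. Let $h\in C_c^\infty(\G^\alpha)$ be its periodization over the groups $\Gamma_t$. Then $\|h\|<1$. By \eqref{eq.powers}, the functions
\[
F_n(t)=h^n(t,0)-h_0^n(0)=\sum_{\ell\in\Gamma_t\setminus\{0\}}h_0^n(\ell)
\]
are bounded in every $C^k([0,1])$. Each of them vanishes near $t=0$. For $t_n=\dist(n\alpha,\Z)$, one of the vectors $(n,\pm1)$ lies in $\Gamma_{t_n}$. Lemma \ref{lem.pos}, with steps $(1,\pm1/n)$, gives $F_n(t_n)\ge c^n$ for a fixed $c>0$. By Taylor's formula, $c^n\le C_kt_n^k$ for every $k$. This implies \eqref{eq.dioph}.

(b) Let $S,P,Q,Z\in\R^4$ be the four coordinate vectors, in this order. The element $Z$ is central. Over $t$, the commutator of $S^mPS^{-m}$ and $S^{-m}QS^m$ equals $(0,0,0,te^{2m})$. It is a product of $n=8m+4$ of the letters $S^{\pm1},P^{\pm1},Q^{\pm1}$. If each letter is multiplied by $Z$, the product becomes $(0,0,0,n+te^{2m})$. This is the unit over $t_n=-ne^{-2m}$.

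Choose $h\in C_c^\infty(\G^{\mathrm{sol}})$ nonnegative, with $\|h\|<1$, supported in $\{z>1/2\}$, and positive at the six modified letters over every $t$. Let $F_n(t)$ be the value of $h^n$ at the unit over $t$. Over $t=0$ the coordinate $z$ is additive, so $F_n$ vanishes near $0$. Lemma \ref{lem.pos}, with $\sigma$ small, gives $F_n(t_n)\ge c^n$ for a fixed $c>0$. If a $\Psi^*$-algebra of smooth kernels existed, \eqref{eq.powers} and Taylor's formula would give $c^n\le C_k|t_n|^k$ for every $k$. This is impossible, since $|t_n|=ne^{1-n/4}$.
\end{proof}

Condition \eqref{eq.dioph} holds for almost every $\alpha$ and fails for a dense $G_\delta$ set of $\alpha$. Thus, even for groupoids of polynomial growth with connected fibers, the existence of a $\Psi^*$-algebra of smooth kernels is not determined by the Lie algebroid and the linear holonomy.

\begin{thebibliography}{99}

\bibitem{AKL} J. A. \'Alvarez L\'opez, Yu. A. Kordyukov and E. Leichtnam, \emph{Analysis on Riemannian foliations of bounded geometry}, arXiv:1905.12912.

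\bibitem{DS} C. Debord and G. Skandalis, \emph{Lie groupoids, pseudodifferential calculus and index theory}, arXiv:1907.05258.

\bibitem{Gr} B. Gramsch, \emph{Relative Inversion in der St\"orungstheorie von Operatoren und $\Psi$-Algebren}, Math. Ann. \textbf{269} (1984), 27--71.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx. \textbf{32} (2010), 429--466.

\bibitem{GL} K. Gr\"ochenig and M. Leinert, \emph{Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2695--2711.

\bibitem{LMN0} R. Lauter, B. Monthubert and V. Nistor, \emph{Pseudodifferential analysis on continuous family groupoids}, Doc. Math. \textbf{5} (2000), 625--655.

\bibitem{LMN} R. Lauter, B. Monthubert and V. Nistor, \emph{Spectral invariance for certain algebras of pseudodifferential operators}, J. Inst. Math. Jussieu \textbf{4} (2005), 405--442. Numbering refers to arXiv:math/0112091.

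\bibitem{Me} R. Meyer, \emph{Bornological versus topological analysis in metrizable spaces}, arXiv:math/0310225.

\bibitem{NWX} V. Nistor, A. Weinstein and P. Xu, \emph{Pseudodifferential operators on differential groupoids}, Pacific J. Math. \textbf{189} (1999), 117--152.

\bibitem{Sch} L. B. Schweitzer, \emph{Spectral invariance of dense subalgebras of operator algebras}, Internat. J. Math. \textbf{4} (1993), 289--317.

\bibitem{So1} B. K. So, \emph{On the full calculus of pseudo-differential operators on boundary groupoids with polynomial growth}, arXiv:1111.7274.

\bibitem{So2} B. K. So, \emph{Exponential coordinates and regularity of groupoid heat kernels}, arXiv:1210.4729.

\end{thebibliography}

\end{document}
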